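\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The Birkhoff map at the critical regularity]{On the Birkhoff map of the Benjamin-Ono equation at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Birkhoff map of the periodic Benjamin-Ono equation extends to a homeomorphism from the closure of the smooth mean-zero solutions in $L^p\big([0,T],H^{-1/2}(\T,\R)\big)$, $1\le p<\infty$, onto the whole space $\ell^2$. No logarithmic weight and no smallness is needed. The statement fails for $p=\infty$, and no space of distributions on $\T$ corresponds to all of $\ell^2$. At a fixed time we extend the Birkhoff homeomorphism from $H^{-1/2,\sqrt{\log}}$ to a strictly larger Banach space, which is maximal among the spaces defined by the size of Fourier tails.
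\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the real valued, mean-zero solutions of the Benjamin-Ono equation
\begin{equation}\label{eq:BO}
\partial_t u=\partial_x\big(|\partial_x|u-u^2\big),\qquad x\in\T:=\R/2\pi\Z,
\end{equation}
a model for internal waves in deep water that goes back to \cite{Ben,DA}. Smooth data give global smooth solutions \cite{ABFS}. Let $H^\alpha_{r,0}$ be the space of real, mean-zero elements of $H^\alpha(\T)$, and let $\h^\alpha_+$ be the space of complex sequences $(z_n)_{n\ge1}$ with $\sum n^{2\alpha}|z_n|^2<\infty$. We write $\ell^2_+:=\h^0_+$.

G\'erard and Kappeler \cite{GK} constructed a homeomorphism $\Phi:H^0_{r,0}\to\h^{1/2}_+$, the {\em Birkhoff map}, which sends the solution with $\Phi(u(0))=\zeta$ to the curve
\begin{equation}\label{eq:flow}
\zeta(t):=\big(e^{i\omega_nt}\zeta_n\big)_{n\ge1},\qquad
\omega_n:=n^2-2\sum_{k\ge1}\min(n,k)|\zeta_k|^2 .
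\end{equation}
G\'erard, Kappeler and Topalov \cite{GKT} extended $\Phi$ to a homeomorphism $H^\alpha_{r,0}\to\h_+^{\alpha+1/2}$ for all $\alpha>-1/2$ and deduced well-posedness in this range. They also showed that $\Phi$ has no continuous extension to the scaling critical space $H^{-1/2}_{r,0}$. A second proof of well-posedness for $\alpha>-1/2$, valid also on the line, is due to Killip, Laurens and Vi\c san \cite{KLV}. To our knowledge, the published result that comes closest to the critical space is the theorem of G\'erard and Topalov \cite[Theorem 1.1]{GT}, by which
\begin{equation}\label{eq:GT}
\Phi:H^{-1/2,\sqrt{\log}}_{r,0}\to\h^{0,\sqrt{\log}}_+
\end{equation}
is a homeomorphism. Here $z\in\h_+^{0,\sqrt{\log}}$ means $\sum\log(n+1)|z_n|^2<\infty$, and $u\in H^{-1/2,\sqrt{\log}}_{r,0}$ means that
\[
Wu:=\big(\widehat u(n)/\sqrt n\big)_{n\ge1}
\]
belongs to $\h_+^{0,\sqrt{\log}}$.

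The frequencies in \eqref{eq:flow} are finite exactly when $\zeta\in\ell^2_+$. One would therefore like to remove the logarithm from both sides of \eqref{eq:GT}. Our main result says that this can be done, provided that the $H^{-1/2}$ norm is averaged in time. For $T>0$ let $\Sol^p_T$ be the closure in $L^p\big([0,T],H^{-1/2}_{r,0}\big)$ of the set of smooth solutions of \eqref{eq:BO}.

\begin{Th}\label{th:main}
Let $T>0$ and $1\le p<\infty$. The map $u\mapsto\Phi(u(0))$, defined on smooth solutions, extends to a homeomorphism from $\Sol^p_T$ onto $\ell^2_+$.
\end{Th}

In particular, smooth solutions converge in $L^p([0,T],H^{-1/2}_{r,0})$ if and only if their Birkhoff coordinates converge in $\ell^2_+$. The limits have a value at every time, in the slightly larger space
\[
Y:=H^{-1/2}(\T)+L^1(\T).
\]

\begin{Th}\label{th:trace}
The map $\Phi^{-1}$ extends to a continuous map $\Psi:\ell^2_+\to Y$, and the element of $\Sol_T^p$ with coordinates $\zeta$ is $u_\zeta(t):=\Psi(\zeta(t))$. If $\zeta\ne\zeta'$, then the set $\{t\in\R\,|\,u_\zeta(t)=u_{\zeta'}(t)\}$ has Hausdorff dimension zero.
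\end{Th}

\begin{Coro}\label{coro:flow}
The set $\Sol^p_T$ and its topology do not depend on $p\in[1,\infty)$. Each of its elements extends uniquely to a function $u\in C(\R,Y)$ which is a limit of smooth solutions in $L^p_{\rm loc}(\R,H^{-1/2}_{r,0})$. The translations $u\mapsto u(t+\cdot)$ define a continuous flow on $\Sol^p_T$, all of whose trajectories are almost periodic.
\end{Coro}

The average in time cannot be avoided.

\begin{Prop}\label{prop:sharp}
\begin{itemize}
\item[(i)] There are smooth potentials $u_j$ with $\Phi(u_j)\to0$ in $\ell^2_+$ and $\|u_j\|_{H^{-1/2}}\to\infty$. Thus Theorem \ref{th:main} is false for $p=\infty$.
\item[(ii)] There is $\zeta\in\ell^2_+$ of norm one with $\Psi(\zeta)=0$. Thus $u_\zeta$ is a nonzero solution with zero initial value, and $\Phi$ does not extend to a homeomorphism onto $\ell^2_+$ from any space continuously embedded in $\mathcal D'(\T)$.
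\end{itemize}
\end{Prop}

Nevertheless \eqref{eq:GT} can also be improved at a fixed time. Consider the Banach spaces
\[
\x:=\Big\{z\in\ell^2_+\,\Big|\,\lim_{N\to\infty}\log N\sum_{n\ge N}|z_n|^2=0\Big\},\qquad
X:=\big\{u\in H^{-1/2}_{r,0}\,\big|\,Wu\in\x\big\},
\]
with $\|z\|_\x^2:=\sup_{N\ge1}\log(N+1)\sum_{n\ge N}|z_n|^2$ and $\|u\|_X:=\|Wu\|_\x$. They contain the spaces in \eqref{eq:GT}. The inclusions are strict, as one sees from $|z_n|^2=1/(n\log^2n\,\log\log n)$, $n\ge16$. We call a norm $\|\cdot\|_*$ on finitely supported sequences {\em tail monotone} if $\|z\|_*\le\|z'\|_*$ whenever $\sum_{n\ge N}|z_n|^2\le\sum_{n\ge N}|z'_n|^2$ for all $N$. Weighted $\ell^2$ norms with nondecreasing weights are examples.

\begin{Th}\label{th:fixed}
The Birkhoff map extends to a homeomorphism $\Phi:X\to\x$. Hence \eqref{eq:BO} is globally $C^0$--well-posed in $X$, with almost periodic trajectories. Conversely, let $\|\cdot\|_*$ be tail monotone, and suppose that for some $r>0$ the map $\Phi$ is bounded in $\ell^2_+$ on the trigonometric polynomials with $\|Wu\|_*\le r$. Then $\|\cdot\|_\x\le C\|\cdot\|_*$.
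\end{Th}

\begin{Rem}
The argument of \cite{GT} treats the potential in the Lax operator as a form bounded perturbation, which is not possible in $H^{-1/2}$. We use instead a pointwise estimate: up to the factor $e^{inx}$, the $n$-th eigenfunction has bounded variation in $n$ on high dyadic blocks (Proposition \ref{prop:BV}). It reduces the nonlinear problem to maximal estimates for linear exponential sums with the frequencies \eqref{eq:flow}.
\end{Rem}

\begin{Rem}
The function $M_s-1$ and the conserved quantity $\beta(s)$ used below are the gauge and the generating function of \cite{KLV}; see also \cite{Tal}. The use of $\beta$ to measure equicontinuity comes from \cite{KLV}. Identity \eqref{eq:BK} is the Bock--Kruskal transformation \cite{BK}, whose link with the resolvent was found in \cite{KLV}. Identity \eqref{eq:Richter} is an instance of Richter's representation of two-isometries \cite{Ri}.
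\end{Rem}

\noindent{\em Notation.}
Integrals and $L^q$ norms on $\T$ refer to the measure $dx/2\pi$. We set $\la f|g\ra:=\int f\overline g$ and $\la f,g\ra:=\int fg$, and we write $\|\cdot\|$ for the norm in $L^2$ or $\ell^2$ and $\|\cdot\|_\alpha$ for the norm in $H^\alpha$. By duality and the product rule in $H^{1/2}\cap L^\infty$,
\begin{equation}\label{eq:Y}
|\la u,f\overline g\ra|\le C\|u\|_Y\big(\|f\|_{L^\infty}\|g\|_{1/2}+\|f\|_{1/2}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{L^\infty}\big).
\end{equation}
Let $\Pi$ be the orthogonal projector onto the Hardy space $L^2_+$, whose elements we also view as holomorphic functions in the unit disc, and let $C^\infty_+:=C^\infty\cap L^2_+$. We put $D:=-i\partial_x$, $Sf:=e^{ix}f$ and
\[
\Delta_yg(x):=g(x+y)-g(x),\qquad d\nu(y):=\frac{dy}{2\pi|e^{iy}-1|^2},\quad |y|\le\pi .
\]
Then $|D|g=-2\,{\rm p.v.}\!\int\Delta_yg\,d\nu$ and $\int\|\Delta_yg\|^2d\nu=\sum|n||\widehat g(n)|^2$. A {\em smooth potential} is a real, mean-zero function in $C^\infty(\T)$. In Sections \ref{sec:resolvent}--\ref{sec:spacetime} the constants $C$ are absolute.

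\section{The resolvent of the Lax operator}\label{sec:resolvent}
Let $u$ be a smooth potential and let $L\equiv L_u:=D-\Pi(u\,\cdot)$ be its Lax operator on $L^2_+$. We first list what we use from \cite{GK}; see also \cite{GT}. One has
\begin{equation}\label{eq:shift}
LS=S(L+1)-\la\,\cdot\,|S^*\Pi u\ra1,\qquad S^*LS=L+1 .
\end{equation}
With $\zeta:=\Phi(u)$, $\gamma_n:=|\zeta_n|^2$ and $\Gamma:=\|\zeta\|^2$, the spectrum of $L$ consists of the simple eigenvalues
\[
\lambda_n=n-\sum_{k>n}\gamma_k,\qquad n\ge0 .
\]
Thus $\lambda_0=-\Gamma$, $\lambda_{n+1}\ge\lambda_n+1$ and $\omega_{n+1}-\omega_n=2\lambda_n+1$. There is an orthonormal basis of eigenfunctions $f_n\in C_+^\infty$ such that, with $b_n:=\la1|f_n\ra$,
\begin{equation}\label{eq:norming}
b_0=\sqrt{\kappa_0},\qquad b_n=\sqrt{\kappa_n}\,\zeta_n,\qquad\la Sf_{n-1}|f_n\ra=\sqrt{\mu_n}\qquad(n\ge1),
\end{equation}
where
\begin{gather}
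\kappa_0=\prod_{m\ge1}\Big(1-\frac{\gamma_m}{\lambda_m-\lambda_0}\Big),\qquad
\kappa_n=\frac1{\lambda_n-\lambda_0}\prod_{1\le m\ne n}\Big(1-\frac{\gamma_m}{\lambda_m-\lambda_n}\Big),\label{eq:kappa}\\
\mu_n=\Big(1-\frac{\gamma_n}{\lambda_n-\lambda_0}\Big)\prod_{1\le m\ne n}\Big(1-\frac{\gamma_n\gamma_m}{(\lambda_{m-1}-\lambda_{n-1})(\lambda_m-\lambda_n)}\Big).\nonumber
\end{gather}
For $s>\Gamma$,
\begin{equation}\label{eq:H}
\la(L+s)^{-1}1|1\ra=\frac1{\lambda_0+s}\prod_{n\ge1}\Big(1-\frac{\gamma_n}{\lambda_n+s}\Big).
\end{equation}
Finally, every finitely supported $\zeta$ comes from a smooth potential.

All factors in the products for $\kappa_n$ and $\mu_n$ are positive, so these formulas define positive continuous functions of $\zeta\in\ell^2_+$. Hence $\lambda_n$ and $b_n$ are defined and continuous on $\ell^2_+$. By \eqref{eq:shift},
\begin{equation}\label{eq:matrix}
(\lambda_m-\lambda_n-1)\la Sf_n|f_m\ra=c_nb_m,\qquad c_n:=-\la f_n|S^*\Pi u\ra .
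\end{equation}
Taking $m=n+1$ gives $c_n=\sqrt{\mu_{n+1}/\kappa_{n+1}}\;\overline{\zeta_{n+1}}$. (If $\zeta_{n+1}=0$, then $\mu_{n+1}=1$, so $Sf_n=f_{n+1}$ and $c_n=0$.) Since
\begin{equation}\label{eq:sep}
|\lambda_m-\lambda_n-1|\ge|m-n-1|,
\end{equation}
all entries $\la Sf_n|f_m\ra$ extend continuously to $\ell^2_+$ as well.

For $s>\Gamma$ define
\[
M_s:=s(L+s)^{-1}1\in C_+^\infty,\qquad\beta(s):=\la(L+s)^{-1}\Pi u|\Pi u\ra,\qquad d_n(s):=\frac{\lambda_nb_n}{\lambda_n+s}.
\]
From $L1=-\Pi u$ and $\la L1|1\ra=0$ we get
\begin{gather}
M_s-1=(L+s)^{-1}\Pi u=-\sum_{n\ge0}d_n(s)f_n,\qquad\la M_s|1\ra=1+\frac{\beta(s)}s,\label{eq:M}\\
\beta(s)=\sum_{n\ge0}(\lambda_n+s)|d_n(s)|^2,\qquad-\beta'(s)=\sum_{n\ge0}|d_n(s)|^2 .\label{eq:beta}
\end{gather}
The function $\beta$ is conserved by \eqref{eq:BO}. If $u\ne0$, it decreases continuously from $+\infty$ to $0$ on $(\Gamma,\infty)$. We compare it with
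\[
B_z(s):=\sum_{n\ge1}\frac n{n+s}|z_n|^2 .
\]

\begin{Lem}\label{lem:beta}
One has $B_\zeta(s)\le\beta(s)$ for $s>\Gamma$ and $\beta(s)\le3B_\zeta(s)$ for $s>4\Gamma$. Consequently, a family of smooth potentials has precompact image in $\ell^2_+$ if and only if $\Gamma$ is bounded on it and $\beta(s)\to0$ uniformly as $s\to\infty$.
\end{Lem}

\begin{proof}
By \eqref{eq:H} and \eqref{eq:M},
\[
\log\Big(1+\frac{\beta(s)}s\Big)=\sum_{n\ge0}\log\frac{(\lambda_n+1+s)(n+s)}{(\lambda_n+s)(n+1+s)}
=\sum_{n\ge0}\int_{\lambda_n}^n\frac{d\lambda}{(\lambda+s)(\lambda+s+1)}.
\]
Moreover $\sum_n\frac{n-\lambda_n}{(n+s)(n+s+1)}=B_\zeta(s)/s$ and $\lambda_n\ge n-\Gamma$. Hence
\[
B_\zeta(s)\le s\log(1+\beta(s)/s)\le(1-\Gamma/s)^{-2}B_\zeta(s).
\]
As $B_\zeta\le\Gamma$, both inequalities follow. A bounded set in $\ell^2_+$ is precompact exactly when $B_\zeta(s)\to0$ uniformly on it.
\end{proof}

\begin{Lem}\label{lem:pointwise}
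For $s>\Gamma$ and $x\in\T$,
\begin{equation}\label{eq:pointwise}
\sum_{n\ge0}\frac{|c_n|^2}{\lambda_n+s+1}\le\beta(s),\qquad
\sum_{n\ge0}\frac{|f_n(x)|^2}{(\lambda_n+s)(\lambda_n+s+1)}\le\frac{|M_s(x)|^2}s .
\end{equation}
\end{Lem}

\begin{proof}
For $G\in L^2_+$ the function $F:=(L+s)^{-1}G-\la G|M_s\ra M_s/(s+\beta(s))$ has mean zero by \eqref{eq:M}. So $F=SF_1$, and \eqref{eq:shift} gives $(L+s+1)F_1=S^*G$. Thus
\[
(L+s)^{-1}-S(L+s+1)^{-1}S^*=\frac{\la\,\cdot\,|M_s\ra M_s}{s+\beta(s)} .
\]
Evaluating the quadratic forms at $\Pi u$ gives the first inequality. Evaluating them at the reproducing kernel of a point $|z|<1$ gives
\[
\sum_{n\ge0}|f_n(z)|^2\Big(\frac1{\lambda_n+s}-\frac{|z|^2}{\lambda_n+s+1}\Big)=\frac{|M_s(z)|^2}{s+\beta(s)},
\]
and the second inequality follows from Fatou's lemma.
\end{proof}

By \eqref{eq:pointwise}, the eigenfunction expansion of any element of the domain of $L$ converges absolutely and uniformly. We use this below without further comment.

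\begin{Lem}\label{lem:factor}
Let $s\in\R$ and $A:=L+s$. Let $M\in C^\infty_+\setminus\{0\}$ be such that $AM$ is constant.
\begin{itemize}
\item[(i)] If $A\ge0$, then $M$ has no zero in the closed unit disc.
\item[(ii)] For $h\in C_+^\infty$ and $a_k:=\|M\,S^{*k}h\|^2$,
\begin{equation}\label{eq:Richter}
\la A(Mh)|Mh\ra=\sum_{k\ge1}a_k+\la AM|M\ra\|h\|^2 .
\end{equation}
If $A\ge0$, then also $2\sum_{k\ge1}(k-1)a_k\le\|A(Mh)\|^2$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $Q(F):=\la AF|F\ra$. Since $\la AM|SG\ra=0$, \eqref{eq:shift} gives
\begin{equation}\label{eq:Q}
Q(cM+SG)=|c|^2Q(M)+Q(G)+\|G\|^2,\qquad c\in\C,\ G\in C^\infty_+ .
\end{equation}
If $M(z_0)=0$ with $|z_0|\le1$, then $M=(z-z_0)G$ with $0\ne G\in C^\infty_+$. Taking $c=-1$ gives $|z_0|^2Q(G)=Q(M)+Q(G)+\|G\|^2$, which is impossible when $Q\ge0$. This proves (i).

The functions $F_k:=M\,S^{*k}h$ satisfy $F_k=\widehat h(k)M+SF_{k+1}$ and tend to zero in $C^\infty$. Iterating \eqref{eq:Q} gives \eqref{eq:Richter}. Furthermore $S^*AF_k=(A+1)F_{k+1}$. If $A\ge0$, we deduce that
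\[
\|AF_k\|^2-\|AF_{k+1}\|^2\ge2Q(F_{k+1})\ge2\sum_{j\ge k+2}a_j,
\]
and we sum over $k\ge0$.
\end{proof}

The numbers $a_k$ measure the regularity of $h$ through the identity
\begin{equation}\label{eq:difference}
\frac{M\,\Delta_yh}{e^{iy}-1}=\sum_{k\ge1}e^{i(k-1)y}\,S^k\big(M\,S^{*k}h\big),
\end{equation}
which one checks on monomials $h$. Next we recover $u$ from $M_s$. For real $\phi$ set
\[
\rho[\phi]:=\int\big(e^{\Delta_y\phi}-1-\Delta_y\phi\big)\,d\nu(y)\ \ge0 .
\]

\begin{Lem}\label{lem:BK}
Let $f\in C^\infty_+$ have no zero in the closed disc, and put $w:=|f|^2$ and $\phi:=\log w$. A smooth real function $v$ satisfies $Df=\Pi(vf)$ if and only if
\begin{equation}\label{eq:v}
v=\frac12|D|\phi+\frac{|D|w}{2w}=|D|\phi-\rho[\phi].
\end{equation}
For $s>\Gamma$ and $\phi_s:=\log|M_s|^2$ one has
\begin{gather}
u=|D|\phi_s-\rho[\phi_s]+s-(s+\beta(s))e^{-\phi_s},\label{eq:BK}\\
\tfrac12\big\||D|\phi_s\big\|_{-1/2}^2\le\|\rho[\phi_s]\|_{L^1}\le\beta(s).\label{eq:BKbound}
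\end{gather}
\end{Lem}

\begin{proof}
Multiplication by $\overline f$ and by $1/\overline f$ preserves $\ker\Pi$. So $Df=\Pi(vf)$ is equivalent to $\Pi(vw)=\Pi(\overline fDf)$. Now $\overline fDf=wD\Pi\phi=\frac12w|D|\phi+\frac12Dw$ and $\Pi Dw=\Pi|D|w$. As a real function is determined by its image under $\Pi$, we obtain the first expression in \eqref{eq:v}. The second follows from the integral formula for $|D|$.

By Lemma \ref{lem:factor} (i) we may take $f=M_s$. We have $DM_s=\Pi((u-s)M_s)+s$, and $s=\Pi\big((s+\beta)/\overline{M_s}\big)$ by \eqref{eq:M}. This gives \eqref{eq:BK}. Since $\int\phi_s=2\log(1+\beta/s)$, integration of \eqref{eq:BK} and Jensen's inequality yield $\int\rho[\phi_s]\le s-s^2/(s+\beta)\le\beta$. Finally, by symmetry,
\[
\int\rho[\phi_s]=\iint(\cosh\Delta_y\phi_s-1)\,d\nu\ge\frac12\int\|\Delta_y\phi_s\|^2d\nu .\qedhere
\]
\end{proof}

\section{The eigenfunctions of the Lax operator}\label{sec:eigen}
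Let $\e_0\in(0,1/64]$ be an absolute constant, to be fixed in the next proof. We say that $K$ is {\em admissible} for the smooth potential $u$ if
\[
K\ge16,\qquad K>\Gamma,\qquad\beta(K)\le\e_0 .
\]
Then every $s\ge K$ is admissible. Lemma \ref{lem:beta} gives $\Gamma\le(1+K)\beta(K)\le K/4$, so that
\[
\tfrac34(n+s)\le\lambda_n+s\le n+s,\qquad n\ge0,\ s\ge K .
\]
In this section and the next two, $N$ denotes a power of two. For an interval $I$ of integers we put $\Var_Iy:=\sum_{n,n+1\in I}|y_{n+1}-y_n|$.

\begin{Prop}\label{prop:BV}
Let $N$ be admissible, $x\in\T$, and $y_n:=e^{-inx}f_n(x)/|M_N(x)|$. Then
\[
\max_{N\le n\le2N}|y_n|+\Var_{[N,2N]}y\le C .
\]
\end{Prop}

\begin{proof}
Write $\beta:=\beta(N)$ and $d_m:=d_m(N)$. By \eqref{eq:beta} and \eqref{eq:pointwise},
\begin{equation}\label{eq:three}
\sum_{n\le3N}|c_n|^2\le CN\beta,\qquad\|d\|^2\le\frac{C\beta}N,\qquad\sum_{m\ge0}\frac{|y_m|^2}{(m+N)^2}\le\frac CN .
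\end{equation}

(a) {\em A recurrence.} Let $N/2\le n\le3N$ and $\sigma_n:=\lambda_n+1\in[N/4,4N]$. For $m\ne n+1$,
\[
\frac{b_m}{\lambda_m-\sigma_n}=-\frac1{\sigma_n}\,\frac{Nb_m}{\lambda_m+N}+\frac{N+\sigma_n}{\sigma_n}\,\frac{d_m}{\lambda_m-\sigma_n}.
\]
Hence \eqref{eq:matrix} gives $Sf_n=\tau_nf_{n+1}+r_n$, where
\[
r_n:=-\frac{c_n}{\sigma_n}M_N+c_n\frac{N+\sigma_n}{\sigma_n}\sum_{m\ne n+1}\frac{d_mf_m}{\lambda_m-\sigma_n},\qquad
\tau_n:=\sqrt{\mu_{n+1}}+\frac{c_n}{\sigma_n}\,\frac{Nb_{n+1}}{\lambda_{n+1}+N}.
\]
The squared distance from $Sf_n$ to $\C f_{n+1}$ is $1-\mu_{n+1}$. Since $\|M_N\|\le4/3$, we get $0\le1-\mu_{n+1}\le\|r_n\|^2\le C|c_n|^2/N$. With $\|b\|=1$ and \eqref{eq:three}, this shows that $\sum_{N/2\le n\le3N}|\tau_n-1|\le C\sqrt\beta$. Evaluating the recurrence at $x$ we find
\begin{equation}\label{eq:step}
|y_{n+1}-y_n|\le|\tau_n-1||y_{n+1}|+\frac{C|c_n|}N+C|c_n|\,\Big|\sum_{m\ne n+1}\frac{d_me^{imx}y_m}{\lambda_m-\sigma_n}\Big| .
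\end{equation}

(b) {\em A local bound for the variation.} Let $I\subseteq[N/2,3N]$ be an interval of integers, let $0<\ell\le N$, and let $I^\ell$ be the set of $m\ge0$ with $\operatorname{dist}(m,I)<\ell$. We claim that
\begin{equation}\label{eq:local}
\Var_Iy\le C\sqrt\beta\,\max_{I^\ell}|y|+C\sqrt{N/\ell}.
\end{equation}
We sum \eqref{eq:step} over $n,n+1\in I$. The first two terms contribute at most $C\sqrt\beta\max_I|y|+C$.

By the Hilbert inequality of Montgomery and Vaughan \cite{MV}, the matrix $\big((\lambda_m-\lambda_n)^{-1}\big)_{m\ne n}$ of a $1$-separated sequence has norm at most $\pi$ on $\ell^2$. By \eqref{eq:sep}, the matrix $\big((\lambda_m-\lambda_n-1)^{-1}\big)_{m\ne n+1}$ differs from it by entries of size $O\big((1+|m-n|)^{-2}\big)$, so its norm is at most $C$. Therefore the indices $m\in I^\ell$ in the third term contribute at most
\[
C\sqrt{N\beta}\,\|d\|\max_{I^\ell}|y|\le C\beta\max_{I^\ell}|y| .
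\]
For $m\notin I^\ell$ one has $\sum_{k\in I}|m-k|^{-2}\le C\ell^{-1}N^2(m+N)^{-2}$. By \eqref{eq:sep} and \eqref{eq:three}, these indices contribute at most
\[
C\sqrt{N\beta/\ell}\ \sum_m|d_m|\,\frac{N|y_m|}{m+N}\le C\beta\sqrt{N/\ell}.
\]
This proves \eqref{eq:local}.

(c) {\em The maximum.} Put $\varrho(n):=\min(n-N/2,3N-n)$, and let $n_*$ maximize $\sqrt{\varrho(n)}\,|y_n|$ over $N/2<n<3N$. Take $\ell:=\varrho(n_*)/4$ and $I:=\{n\,|\,|n-n_*|\le\ell\}$. On $I^\ell$ we have $\varrho\ge\varrho(n_*)/2$, hence $|y|\le\sqrt2\,|y_{n_*}|$. As $I$ has at least $\ell$ elements, \eqref{eq:three} gives $\min_I|y|\le C\sqrt{N/\ell}$. Thus
\[
|y_{n_*}|\le\min_I|y|+\Var_Iy\le C\sqrt{\e_0}\,|y_{n_*}|+C\sqrt{N/\ell}.
\]
We fix $\e_0$ so that $C\sqrt{\e_0}\le1/2$ here. Then $\sqrt{\varrho(n)}\,|y_n|\le C\sqrt N$ throughout, so $|y_n|\le C$ for $3N/4\le n\le9N/4$. It remains to apply \eqref{eq:local} with $I=[N,2N]$ and $\ell=N/4$.
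\end{proof}

Since $u$ is smooth, $M_s\to1$ uniformly as $s\to\infty$. We can therefore decompose $\phi_K$ into scales:
\begin{equation}\label{eq:scales}
\phi_K=-2\re\int_K^\infty P_s\,\frac{ds}s,\qquad
P_s:=\frac{s\,\partial_sM_s}{M_s}=\frac1{M_s}\sum_{n\ge0}\frac{s\lambda_n}{(\lambda_n+s)^2}\,b_nf_n .
\end{equation}
Each piece is controlled by the maximal functions
\[
Z_N(x):=\max_{N\le k<2N}\Big|\sum_{n=N}^kb_ne^{inx}\Big| .
\]

\begin{Coro}\label{coro:key}
If $K$ is admissible, then for $s\ge K$ and $x\in\T$,
\begin{equation}\label{eq:key}
|P_s(x)|\le C\Big(\frac Ks\Big)^{3/4}+C\sum_{N\ge K}\min\Big(\frac sN,\frac Ns\Big)^{3/4}Z_N(x).
\end{equation}
In particular,
\begin{equation}\label{eq:sup}
\|\phi_K\|_{L^\infty}\le C+C\sum_{N\ge K}\|Z_N\|_{L^\infty}.
\end{equation}
\end{Coro}

\begin{proof}
We have $\partial_sM_s=\sum d_n(s)f_n/(\lambda_n+s)$. The Cauchy--Schwarz inequality, \eqref{eq:beta} and \eqref{eq:pointwise} give $|P_s|\le2\sqrt{\beta(s)}\le1/4$. Hence
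\begin{equation}\label{eq:slow}
|M_{s'}|\le\max(s/s',s'/s)^{1/4}\,|M_s|,\qquad s,s'\ge K .
\end{equation}
Let $N_0$ be the least power of two with $N_0\ge K$. Again by \eqref{eq:beta} and \eqref{eq:pointwise}, the terms $n<N_0$ of the series in \eqref{eq:scales} have a sum bounded by
\[
C\frac Ks\sum_{n<2K}|d_n(K)||f_n|\le C\frac Ks|M_K| .
\]
On a block $N\le n<2N$ with $N\ge N_0$, the factor $s\lambda_n/(\lambda_n+s)^2$ has maximum and variation at most $C\min(s/N,N/s)$. By summation by parts and Proposition \ref{prop:BV}, the sum over the block is at most $C\min(s/N,N/s)|M_N|Z_N$. Now \eqref{eq:key} follows from \eqref{eq:slow}, and \eqref{eq:sup} follows by integration.
\end{proof}

\section{The space-time estimates}\label{sec:spacetime}
In this section $u$ is a smooth solution of \eqref{eq:BO} and $J$ is a time interval of length one. We assume that $K$ is admissible at one time, hence at all times. By \eqref{eq:flow} and \eqref{eq:norming}, $b_n(t)=e^{i\omega_nt}b_n(0)$ for $n\ge1$. By \eqref{eq:beta}, the constants of motion $\e_N^2:=N\sum_{N\le n<2N}|b_n|^2$ satisfy
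\[
\sum_{N\ge K}\e_N^2\le C\beta(K)\le C .
\]

\begin{Lem}\label{lem:L4}
One has
\[
\|Z_N\|_{L^4(J\times\T)}\le CN^{-1/2}\e_N,\qquad\|Z_N\|_{L^4(J,L^\infty)}\le CN^{-1/4}\e_N .
\]
\end{Lem}

\begin{proof}
We follow Zygmund's argument \cite{Zy}. Let $g:=\sum_{N\le n<2N}b_n(t)e^{inx}$. The $k$-th Fourier coefficient of $g^2$ has the time frequencies $\omega_n+\omega_{k-n}$, $n\ge k/2$. Consecutive ones differ by $2(\lambda_n-\lambda_{k-n-1})\ge2$. For $2$-separated frequencies $\theta_n$ one has $\int_J|\sum z_ne^{i\theta_nt}|^2dt\le C\|z\|^2$ (see \cite{MV}). Summing over $k$ gives $\|g\|_{L^4(J\times\T)}\le CN^{-1/2}\e_N$.

By the Carleson--Hunt theorem \cite{Hunt}, the maximal partial sum operator is bounded on $L^4(\T)$. This gives the first estimate. The second follows from Bernstein's inequality, applied to each partial sum.
\end{proof}

By \eqref{eq:BKbound}, the term $\rho[\phi_K]$ in \eqref{eq:BK} is bounded in $L^1$, a space that just fails to embed in $H^{-1/2}$. Integration in time improves this.

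\begin{Prop}\label{prop:rho}
With $r_0:=13/12$ one has $\|\rho[\phi_K]\|_{L^{r_0}(J\times\T)}\le CK$.
\end{Prop}

\begin{proof}
For $s\ge K$ the function $\phi_s$ is bounded in $H^{1/2}$ by an absolute constant, because of \eqref{eq:BKbound} and $0\le\int\phi_s\le1$. Lemma \ref{lem:exp} (i) gives
\begin{equation}\label{eq:Trudinger}
\big\|e^{|\phi_s(t)|}\big\|_{L^r}\le C_r,\qquad r<\infty,\ s\ge K,\ t\in\R .
\end{equation}
Put $\xi(s):=s^{1/2}\|P_s\|_{L^4(J\times\T)}$ and $\eta(s):=(-s\beta'(s))^{1/2}$. By \eqref{eq:key} and Lemma \ref{lem:L4},
\[
\xi(s)\le CK^{3/4}s^{-1/4}+C\sum_{N\ge K}\min(s/N,N/s)^{1/4}\e_N .
\]
Schur's test then gives
\begin{equation}\label{eq:xieta}
\int_K^\infty(\xi^2+\eta^2)\,\frac{ds}s\le CK .
\end{equation}

Let $\delta$ run through the numbers $2^{-j}\pi$, $j\ge0$. Write $\|\cdot\|_{q,\delta}$ for the $L^q$ norm in $(t,x,y)$ with respect to the normalized Lebesgue measure on $J\times\T\times[-\delta,\delta]$. Clearly
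\begin{equation}\label{eq:L4diff}
\|\Delta_yP_s\|_{4,\delta}\le2s^{-1/2}\xi(s).
\end{equation}
When $s\delta\le1$ we also use the smoothness of $P_s$. Apply Lemma \ref{lem:factor} (ii) with $M=M_s$ and $h=P_s$. Here $A\ge3s/4$ and $A(Mh)=s\sum d_n(s)f_n$, so
\[
\sum_{k\ge1}(k+s)a_k\le C\|A(Mh)\|^2=Cs\,\eta(s)^2 .
\]
We split the series \eqref{eq:difference} at $k=1/\delta$, using the triangle inequality for the low part and Parseval's identity in $y$ for the high part. At each time,
\begin{align*}
\frac1{2\delta}\int_{-\delta}^\delta\|M_s\Delta_yP_s\|^2dy
&\le C\delta^2\Big(\sum_{k\le1/\delta}\sqrt{a_k}\Big)^2+C\delta\sum_{k>1/\delta}a_k\\
&\le C\delta^2\Big(1+\log\frac1{s\delta}\Big)\,s\,\eta(s)^2 .
\end{align*}
Since $1/M_s$ is bounded in $L^{16}$ by \eqref{eq:Trudinger}, H\"older's inequality gives
\[
\|\Delta_yP_s\|_{16/9,\delta}\le C(s\delta)^{9/10}s^{-1/2}\eta(s),\qquad s\delta\le1 .
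\]
For $s\delta\le1$ we interpolate this with \eqref{eq:L4diff}, with weights $2/3$ and $1/3$. For $s\delta>1$ we use \eqref{eq:L4diff} alone. With $q:=24/11$ the result is
\[
\delta^{-1/2}\|\Delta_yP_s\|_{q,\delta}\le C\min\big((s\delta)^{1/10},(s\delta)^{-1/2}\big)\,\big(\xi(s)+\eta(s)\big).
\]
By \eqref{eq:scales}, Schur's test and \eqref{eq:xieta},
\[
\sum_\delta\delta^{-1}\|\Delta_y\phi_K\|_{q,\delta}^2\le CK .
\]
On the other hand, the definition of $\rho$ gives
\[
\rho[\phi_K]\le C\sum_\delta\delta^{-1}\,\frac1{2\delta}\int_{-\delta}^\delta|\Delta_y\phi_K|^2e^{|\Delta_y\phi_K|}\,dy .
\]
As $r_0<q/2$, the claim follows from the inequalities of Minkowski and H\"older and from \eqref{eq:Trudinger}.
\end{proof}

\begin{Coro}\label{coro:split}
For every $p<\infty$ there is $r>1$, depending only on $p$, such that $u=|D|\phi_K+R$ with
\[
\sup_t\big\||D|\phi_K(t)\big\|_{-1/2}^2\le2\beta(K),\qquad\|R\|_{L^p(J,L^r)}\le CK .
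\]
\end{Coro}

\begin{proof}
By \eqref{eq:BK}, \eqref{eq:BKbound}, \eqref{eq:Trudinger} and Proposition \ref{prop:rho}, $R$ is bounded by $CK$ both in $L^\infty(J,L^1)$ and in $L^{r_0}(J,L^{r_0})$. Interpolate between these two bounds.
\end{proof}

\section{The Birkhoff map}\label{sec:Birkhoff}
This section contains the proofs of Theorem \ref{th:main}, Theorem \ref{th:trace} and Corollary \ref{coro:flow}. We repeatedly use an elementary principle. Suppose a map is defined on a dense subset of a metric space, takes values in a metric space, and sends every sequence that converges in the ambient space to a convergent sequence. Then it has a unique continuous extension.

Injectivity will come from the following lemma.

\begin{Lem}\label{lem:rigid}
Let $u_j,u_j'$ be smooth potentials with eigenfunctions $f_{n,j},f'_{n,j}$, such that $\Phi(u_j)\to\zeta$ and $\Phi(u'_j)\to\zeta'$ in $\ell^2_+$. Assume that $\la u_j-u_j',g_j\overline{h_j}\ra\to0$ whenever each of $(g_j)$, $(h_j)$ is one of the sequences $(f_{n,j})_j$, $(f'_{n,j})_j$, $n\ge0$. Then $\zeta=\zeta'$.
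\end{Lem}

\begin{proof}
We drop the index $j$. For fixed $n$ and $m$,
\[
(\lambda_n-\lambda'_m)\la f_n|f'_m\ra=\la u'-u,f_n\overline{f'_m}\ra\to0 .
\]
Moreover $\sum_m|\la f_n|f'_m\ra|^2=1$, and
\[
\sum_mm\,|\la f_n|f'_m\ra|^2\le\la(L_{u'}+\Gamma')f_n|f_n\ra=\lambda_n+\Gamma'+o(1)
\]
stays bounded. Hence $\lambda_n(\zeta)$ is one of the numbers $\lambda_m(\zeta')$. By symmetry the two increasing sequences coincide. It follows that $|\zeta_n|=|\zeta'_n|$ and that $f_n-\theta_nf_n'\to0$ in $L^2$ for suitable unimodular $\theta_n$. Since $\kappa_0(\zeta)>0$ and $\mu_n(\zeta)>0$, \eqref{eq:norming} gives $\theta_0\to1$ and $\theta_n\overline{\theta_{n-1}}\to1$. Thus $b_n(\zeta)=b_n(\zeta')$ for all $n$, and so $\zeta=\zeta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} and Theorem \ref{th:trace}]
There are five steps.

\medskip
(a) {\em The map $\Phi^{-1}$ extends to a continuous map $\Psi:\ell^2_+\to Y$.}
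Let $u_j$ be smooth potentials whose coordinates converge in $\ell^2_+$. The vectors $(b_n)_{n\ge0}$ and the columns of the matrices $(\la Sf_n|f_m\ra)_{m,n}$ converge entrywise. They converge in $\ell^2$, because
\begin{equation}\label{eq:tight}
\sum_mm|b_m|^2\le\la(L+\Gamma)1|1\ra=\Gamma,\qquad\sum_mm|\la Sf_n|f_m\ra|^2\le\lambda_n+1+\Gamma .
\end{equation}
These matrices are isometries, so they and their powers converge strongly. Hence $\la S^k1|f_n\ra$ converges for all $k$ and $n$. Now for $k\ge1$,
\[
\widehat u(k)=-\la L1|S^k1\ra=-\sum_{n\ge0}\lambda_nb_n\overline{\la S^k1|f_n\ra}.
\]
We have $\la(L+\Gamma)S^k1|S^k1\ra=k+\Gamma$. So for admissible $K$ the terms $n\ge K$ contribute at most $C\big(\beta(K)(k+\Gamma)\big)^{1/2}$. By Lemma \ref{lem:beta} this is small for large $K$, uniformly in $j$. Thus $\widehat u_j(k)$ converges for each $k$.

By \eqref{eq:BK}, \eqref{eq:BKbound} and \eqref{eq:Trudinger}, $u_j$ lies within distance $C\sqrt{\beta(K)}$ in $Y$ of the ball of radius $CK$ in $L^2$. Hence $(u_j)$ is totally bounded in $Y$, and therefore converges in $Y$.

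\medskip
(b) {\em The map $\zeta\mapsto u_\zeta$ is continuous from $\ell^2_+$ to $\Sol^p_T$.}
The map $(t,\zeta)\mapsto\zeta(t)$ is continuous on $\R\times\ell^2_+$, since it is continuous in each coordinate and preserves the norm. Let $u_j$ be smooth solutions with $\Phi(u_j(0))\to\zeta$. By (a), $u_j\to u_\zeta$ in $C([0,T],Y)$.

It remains to show that the high frequencies of $u_j$ are small in $L^p([0,T],H^{-1/2})$, uniformly in $j$. Given $0<\e\le\e_0$, Lemma \ref{lem:beta} provides a $K$ that is admissible for all $u_j$ and satisfies $\beta(K)\le\e$. In the decomposition of Corollary \ref{coro:split}, the first term has norm at most $\sqrt{2\e}$ at all times. The second is bounded in $L^p([0,T],L^r)$. As $L^r$ embeds compactly in $H^{-1/2}$, its part with frequencies $|n|>n_0$ tends to zero in $L^p([0,T],H^{-1/2})$ as $n_0\to\infty$, uniformly in $j$. Thus $u_j\to u_\zeta$ in $L^p([0,T],H^{-1/2})$, and (b) follows.

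\medskip
(c) {\em If smooth solutions $u_j$ converge in $L^1([0,T],H^{-1/2})$, then $\{\Phi(u_j(0))\}$ is precompact in $\ell^2_+$.}
We may assume that $u_j\ne0$. Fix $0<\e\le\e_0$ and define $K_j>\Gamma(u_j)$ by the condition $\beta(K_j)=\e$ for $u_j$. By Lemma \ref{lem:beta} it suffices to show that $(K_j)$ is bounded for every such $\e$.

Suppose that $K_j\to\infty$ along a subsequence. Then $K_j$ is eventually admissible for $u_j$. By Lemma \ref{lem:L4}, the function $t\mapsto\sum_{N\ge K_j}\|Z_N(t)\|_{L^\infty}$ associated with $u_j$ is $O(K_j^{-1/4})$ in $L^4([0,T])$. After passing to a further subsequence, there is a time $t$ at which these functions tend to zero and $v_j:=u_j(t)$ converges in $H^{-1/2}$.

Let $G_j:=M_{K_j}-1$ be formed with the potential $v_j$. By \eqref{eq:sup}, $(G_j)$ is bounded in $L^\infty$. By \eqref{eq:M},
\[
\e=\la v_j|G_j\ra=\la(L_{v_j}+K_j)G_j|G_j\ra .
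\]
With \eqref{eq:Y} this gives
\[
\la DG_j|G_j\ra+K_j\|G_j\|^2=\e+\la v_j,|G_j|^2\ra\le C(1+\|G_j\|_{1/2}),
\]
where $C$ does not depend on $j$. Hence $G_j$ is bounded in $H^{1/2}$ and tends to zero in $L^2$. So it tends to zero weakly in $H^{1/2}$. As $v_j$ converges strongly in $H^{-1/2}$, we obtain $\e=\la v_j|G_j\ra\to0$, a contradiction.

\medskip
(d) {\em Distinct solutions meet only on a set of times of dimension zero.}
The functions $Z_N$ are defined for every $\zeta\in\ell^2_+$. Call $\zeta$ {\em tame} if $\sum_N\|Z_N\|_{L^\infty}<\infty$. By Lemma \ref{lem:dimension}, $\zeta(t)$ is tame for all $t$ outside a set of dimension zero. Since $\zeta(t)=\zeta'(t)$ implies $\zeta=\zeta'$, it suffices to prove that $\Psi$ is injective on tame sequences.

Let $\zeta$ be tame, and let $u_j$ be the smooth potential with coordinates $(\zeta_1,\dots,\zeta_j,0,\dots)$. By \eqref{eq:kappa}, its coefficients $b_n$ vanish for $n>j$, and for $1\le n\le j$ they equal $\pi_n^{-1/2}b_n(\zeta)$, where
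\[
\pi_n:=\prod_{m>j}\Big(1-\frac{\gamma_m}{\lambda_m-\lambda_n}\Big).
\]
This product is monotone in $n$. It lies in $[e^{-\Gamma},1]$, because $\lambda_m-\lambda_n\ge1+\gamma_m$. By summation by parts, the maximal functions of $u_j$ are bounded by a fixed multiple of those of $\zeta$.

Choose $K$ admissible for all $u_j$. By \eqref{eq:sup}, $\|M_K\|_{L^\infty}$ is bounded in $j$. By \eqref{eq:pointwise}, so is $\|f_{n,j}\|_{L^\infty}$ for each $n$. The identity $\la Df_{n,j}|f_{n,j}\ra=\lambda_n(u_j)+\la u_j,|f_{n,j}|^2\ra$, together with \eqref{eq:Y} and (a), then bounds $\|f_{n,j}\|_{1/2}$.

If $\zeta'$ is also tame and $\Psi(\zeta')=\Psi(\zeta)$, then $u_j-u_j'\to0$ in $Y$ by (a). By \eqref{eq:Y}, Lemma \ref{lem:rigid} applies and gives $\zeta=\zeta'$.

\medskip
(e) {\em Conclusion.}
The map $\zeta\mapsto u_\zeta\in\Sol^p_T$ is continuous by (b) and injective by (d). Suppose that $u_{\zeta^j}\to u$ in $L^p([0,T],H^{-1/2})$. By (b) there are finitely supported $\widetilde\zeta^j$ with $\widetilde\zeta^j-\zeta^j\to0$ and $u_{\widetilde\zeta^j}\to u$. By (c), $(\zeta^j)$ is precompact. Every limit point $\zeta$ satisfies $u_\zeta=u$, so there is exactly one. This shows that the map is onto and that its inverse is continuous.
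\end{proof}

Corollary \ref{coro:flow} follows at once. The parametrization $\zeta\mapsto u_\zeta$ is the same for all $p$ and all time intervals, and it conjugates the translations to \eqref{eq:flow}. The curve $t\mapsto\zeta(t)$ is a uniform limit of its truncations, hence almost periodic, and continuous maps preserve this property.

\section{The Birkhoff map at a fixed time}\label{sec:fixed}
For $s\ge1$,
\[
\frac12\sum_{n\ge s}|z_n|^2\le B_z(s)\le s^{-1/2}\|z\|^2+\sum_{n\ge\sqrt s}|z_n|^2 .
\]
Also $B_z(s)$ is nonincreasing and $sB_z(s)$ is nondecreasing. Hence, for each fixed $s_0\ge1$, the quantity $\sup_{s\ge s_0}\log(s+1)B_z(s)$ is comparable to $\|z\|_\x^2$. A bounded subset of $\x$ is precompact if and only if $B_z(s)\log s\to0$ uniformly on it. Note also that
\[
B_{Wu}(s)=\la(D+s)^{-1}\Pi u|\Pi u\ra .
\]

\begin{proof}[Proof of Theorem \ref{th:fixed}]
Smooth potentials are dense in $X$, and their coordinates are dense in $\x$. For the first assertion it therefore suffices to show that smooth potentials $u_j$ converge in $X$ if and only if $\zeta^j:=\Phi(u_j)$ converges in $\x$.

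Suppose that $u_j$ converges in $X$. For large $j$ it is the sum of a fixed trigonometric polynomial and a small element of $X$. By Lemma \ref{lem:form} there is $s_0\ge1$ such that $L_{u_j}+s\ge\frac12(D+s)$ for all $s\ge s_0$ and all $j$. Lemma \ref{lem:beta} gives
\[
B_{\zeta^j}(s)\le\beta(s)\le2B_{Wu_j}(s),\qquad s\ge s_0,
\]
so $(\zeta^j)$ is precompact in $\x$. The same lower bound shows that $(f_{n,j})_j$ is bounded in $H^{1/2}$ for each $n$. By Lemma \ref{lem:form} and Lemma \ref{lem:rigid}, $(\zeta^j)$ has only one limit point.

Suppose now that $\zeta^j$ converges in $\x$, and put $s_0:=1+4\sup_j\|\zeta^j\|^2$. We use a quadratic inequality in the manner of \cite[Section 2]{GT}. For $s\ge s_0$, Lemma \ref{lem:form} gives $0<L_{u_j}+s\le C(1+\|u_j\|_X)(D+s)$. Inverting and using Lemma \ref{lem:beta}, we get
\[
B_{Wu_j}(s)\le C(1+\|u_j\|_X)\,B_{\zeta^j}(s),\qquad s\ge s_0 .
\]
This yields $\|u_j\|_X^2\le C(1+\|u_j\|_X)$, so $(u_j)$ is bounded in $X$. The same inequality then shows that $(u_j)$ is precompact in $X$. It converges in $Y$ by Theorem \ref{th:trace}, hence in $X$.

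The flow \eqref{eq:flow} is continuous on $\x$ and has almost periodic trajectories, since it preserves the moduli $|\zeta_n|$. This gives the statement on well-posedness.

For the converse we use a variant of the counterexample in \cite{GKT}. For an integer $N\ge1$ let
\[
H:=\sum_{n=0}^N\frac1{n+1},\qquad F:=\sum_{n=0}^N\frac{e^{inx}}{n+1},\qquad u:=\frac2H\sum_{0<|n|\le N}e^{inx}.
\]
Then $1\le\|F\|^2\le2$, $\la DF|F\ra\le H$ and $\la u,|F|^2\ra=\frac2H(H^2-\|F\|^2)$. Hence $\|\Phi(u)\|^2=-\lambda_0(u)\to\infty$ as $N\to\infty$. Let $e_N$ be the $N$-th unit sequence. For large $N$, the hypothesis and tail monotonicity give
\[
r<\|Wu\|_*\le\|Wu\|\,\|e_N\|_*\le CH^{-1/2}\|e_N\|_* .
\]
Thus $\|e_N\|_*^2\ge c\log(N+1)$ for all $N$, with some $c>0$. Tail monotonicity also gives $\|z\|_*^2\ge\|e_N\|_*^2\sum_{n\ge N}|z_n|^2$, and the claim follows.
\end{proof}

\begin{Rem}
One has $\int_1^\infty B_z(s)\,ds/s=\sum\log(n+1)|z_n|^2$. So the two comparisons between $B_{\zeta^j}$ and $B_{Wu_j}$ above also show that $\Phi:X\to\x$ restricts to the homeomorphism \eqref{eq:GT}.
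\end{Rem}

\section{The lack of continuity and of injectivity at a fixed time}\label{sec:sharp}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Let $\mathcal F_j\ge0$ be the Fej\'er kernel of order $j\ge2$, with mean one, and put $u_j:=(\log j)^{-1/4}(1-\mathcal F_j)$. Then
\[
\|\Phi(u_j)\|^2=-\lambda_0(u_j)\le\max u_j\le(\log j)^{-1/4},
\]
while $\|u_j\|_{-1/2}\ge c(\log j)^{1/4}$.

(ii) Consider
\[
f(z):=\sum_{n\ge0}\frac{z^n}{n+1}=-\frac{\log(1-z)}z=\int_0^1\frac{d\tau}{1-\tau z}.
\]
In the disc $\re f\ge1/2$ and $|f'/f|\le C\big(|1-z|\log\frac4{|1-z|}\big)^{-1}$. The last function is square integrable over the disc, so $a:=\log f$ belongs to $H^{1/2}$. Put $w:=|f|^2$ and $\phi:=\log w$ on $\T$.

For $r<1$ let $g_r(z):=f(rz)$, and let $v_r$ be the function associated with $g_r$ by \eqref{eq:v}. As $r\to1$, $\log g_r\to a$ in $H^{1/2}$. By Lemma \ref{lem:exp} (ii), $v_r$ converges in $Y$ to some $v$. We claim that $v=-1$.

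We have $|g_r|^2\to w$ in $L^1$, and the convergence is smooth away from $x=0$. So $vw=\frac12w|D|\phi+\frac12|D|w$ away from $x=0$. For $k\ge1$ one computes $k\,\widehat w(k)=1+\frac12+\dots+\frac1k$. Also $Df=(1-z)^{-1}-f$. Hence, for $z=e^{ix}\ne1$,
\[
\frac12|D|w=\re\frac{zf}{1-z},\qquad\frac12w|D|\phi=\re(\overline fDf)=\re\frac f{1-\overline z}-w .
\]
The sum is $-w$. Thus $v+1$ is an element of $Y$ supported at a point. Its Fourier coefficients form a polynomial in $n$, and for an element of $Y$ this polynomial must vanish. This proves the claim.

Put $\Gamma_r:=-\int v_r$ and $u_r:=v_r+\Gamma_r$. Then $\Gamma_r\to1$, $u_r\to0$ in $Y$, and $(L_{u_r}+\Gamma_r)g_r=0$. By \eqref{eq:Richter} and \eqref{eq:difference},
\begin{equation}\label{eq:ground}
\la(L_{u_r}+\Gamma_r)F|F\ra=\int\big\|g_r\,\Delta_y(F/g_r)\big\|^2d\nu(y),\qquad F\in C_+^\infty .
\end{equation}
So $-\Gamma_r$ is the lowest eigenvalue of $L_{u_r}$, and $\|\Phi(u_r)\|^2=\Gamma_r\to1$. It remains to show that $\Phi(u_{r_j})$ is precompact for a sequence $r_j\to1$, since any limit point then has the required properties.

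Suppose that it is not. By Lemma \ref{lem:beta}, after passing to a subsequence there are $\e>0$ and $s_j\to\infty$ such that $\e\le\beta(s_j)\le3\Gamma_{r_j}$ for the potential $u_{r_j}$. Let $F_j:=M_{s_j}$ be formed with this potential. By \eqref{eq:M} and \eqref{eq:beta}, $F_j\to1$ in $L^2$. Since $\|F_j\|\ge\la F_j|1\ra=1+\beta(s_j)/s_j$,
\[
\la L_{u_{r_j}}F_j|F_j\ra=s_j\big(\la1|F_j\ra-\|F_j\|^2\big)\le-\beta(s_j)\le-\e .
\]
So the left side of \eqref{eq:ground} at $F=F_j$ is at most $1-\e+o(1)$. On the other hand, we may assume that $F_j\to1$ almost everywhere. By Fatou's lemma, the lower limit of the right side is at least $\int\|e^{-\Delta_ya}-1\|^2d\nu$. By Lemma \ref{lem:exp} (ii) and \eqref{eq:ground} with $F=1$, this integral equals $\lim\Gamma_r=1$. This is a contradiction.
\end{proof}

\appendix
\section{Auxiliary results}
The first lemma rests on the periodic version of an inequality of Ozawa \cite{Oz}.

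\begin{Lem}\label{lem:exp}
\begin{itemize}
\item[(i)] For $r<\infty$, $\|e^{|a|}\|_{L^r}$ is bounded when $a$ ranges over a bounded subset of $H^{1/2}(\T,\C)$.
\item[(ii)] The maps $a\mapsto e^{\Delta_ya}-1$ and $a\mapsto e^{\Delta_ya}-1-\Delta_ya$ are continuous from $H^{1/2}(\T,\C)$ to $L^2(dx\,d\nu)$ and to $L^1(dx\,d\nu)$, respectively.
\end{itemize}
\end{Lem}

\begin{proof}
Let $g\ne0$ have mean zero, and let $q>2$ and $Q\ge1$. We split the frequencies at $Q$ and use the inequalities of Hausdorff--Young and H\"older:
\[
\|g\|_{L^q}\le CQ^{1/2-1/q}\|g\|+C\sqrt q\,Q^{-1/q}\|g\|_{1/2}.
\]
The choice $Q=\|g\|_{1/2}^2/\|g\|^2$ gives $\|g\|_{L^q}^q\le(Cq)^{q/2}\|g\|^2\|g\|_{1/2}^{q-2}$. Apply this to $a-\widehat a(0)$ and to $\Delta_ya$, and integrate the second inequality against $\nu$. We obtain
\[
\|a\|_{L^q}+\|\Delta_ya\|_{L^q(dx\,d\nu)}\le C\sqrt q\,\|a\|_{1/2},\qquad q\ge2 .
\]
Hence the exponential series in (i) and (ii) converge in the stated norms, uniformly on bounded sets. Each of their terms is continuous by H\"older's inequality.
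\end{proof}

\begin{Lem}\label{lem:form}
For $u\in X$ and $f,g\in C^\infty_+$ one has $|\la u,f\overline g\ra|\le C\|u\|_X\|f\|_{1/2}\|g\|_{1/2}$.
\end{Lem}

\begin{proof}
The form is Hermitian, so we may take $g=f$. We have to bound
\[
\sum_{n\ge1,\,k\ge0}|\widehat u(n)||\widehat f(k)||\widehat f(k+n)| .
\]
The terms with $k>n$ contribute at most $\sum_k|\widehat f(k)|^2\sum_{1\le n<k}|\widehat u(n)|\le\|Wu\|\,\|f\|_{1/2}^2$.

Let $w_j$ be the $\ell^2$ norm of $Wu$ on $[2^j,2^{j+1})$. Let $\alpha_j$ be the $H^{1/2}$ norm of the part of $f$ with frequencies in this block, the frequency $0$ being included for $j=0$. Put $A_j:=\alpha_0+\dots+\alpha_j$. The terms with $k\le n$ contribute at most
\[
C\sum_jw_jA_j(\alpha_j+\alpha_{j+1})\le C\|f\|_{1/2}\Big(\sum_jw_j^2A_j^2\Big)^{1/2}.
\]
The sequence $A_j$ is nondecreasing, and $\sum_{j\ge i}w_j^2\le C\|u\|_X^2\sum_{j\ge i}(j+1)^{-2}$ for all $i$. Summation by parts and Hardy's inequality give
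\[
\sum_jw_j^2A_j^2\le C\|u\|_X^2\sum_j\frac{A_j^2}{(j+1)^2}\le C\|u\|_X^2\|f\|_{1/2}^2 .\qedhere
\]
\end{proof}

The last lemma is proved by the large values method of Hal\'asz and Montgomery.

\begin{Lem}\label{lem:dimension}
For every $\zeta\in\ell^2_+$, the set of times at which $\zeta(t)$ is not tame has Hausdorff dimension zero.
\end{Lem}

\begin{proof}
By \eqref{eq:tight} and Fatou's lemma, $\sum n|b_n|^2<\infty$. Let $N$ be a power of two so large that $\sum_{N\le n<2N}|b_n|^2\le1/N$ and $\lambda_N\ge0$. For an interval $I\subseteq[N,2N)$ and $0<|t|\le1$ we have van der Corput's estimate
\begin{equation}\label{eq:vdC}
\Big|\sum_{n\in I}e^{i(nx+\omega_nt)}\Big|\le C_1\big(N|t|^{1/2}+|t|^{-1/2}\big),
\end{equation}
where we take $C_1\ge1$. Indeed, the increments $x+t(2\lambda_n+1)$ of the phase are monotone and $2|t|$-separated, and they lie in an interval of length $4N|t|$. Discard the indices whose increment is within $|t|^{1/2}$ of $2\pi\Z$; there are $O\big((N|t|+1)|t|^{-1/2}\big)$ of them. The rest form $O(N|t|+1)$ blocks, on each of which the increments stay between two consecutive points of $2\pi\Z$, at distance at least $|t|^{1/2}$ from both. By the Kusmin--Landau inequality \cite{Mor}, each such block contributes $O(|t|^{-1/2})$.

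Fix $0<\alpha\le1/10$. Put $A:=16C_1^2$ and $E_N:=\{t\,|\,\|Z_N(t)\|_{L^\infty}>N^{-\alpha}\}$. Suppose that $t_1,\dots,t_R\in E_N$ have mutual distances between $AN^{-2+4\alpha}$ and $A^{-1}N^{-4\alpha}$. There are intervals $I_k\subseteq[N,2N)$, points $x_k$ and unimodular numbers $\theta_k$ such that the vectors
\[
v_k(n):=\theta_k\mathbf 1_{I_k}(n)\,e^{i(nx_k+\omega_nt_k)}
\]
satisfy $\sum_nb_nv_k(n)>N^{-\alpha}$. By \eqref{eq:vdC}, the inner product of two different $v_k$ has modulus at most $\frac12N^{1-2\alpha}$. The Cauchy--Schwarz inequality gives
\[
R^2N^{-2\alpha}\le\frac1N\Big\|\sum_kv_k\Big\|^2\le R+\frac12R^2N^{-2\alpha},
\]
so $R\le2N^{2\alpha}$.

Consequently, the part of $E_N$ in any unit interval is covered by $CN^{6\alpha}$ intervals of length $CN^{-2+4\alpha}\le C/N$. As $N$ runs through the powers of two, $\limsup_NE_N$ has dimension at most $6\alpha$. Outside this set $\zeta(t)$ is tame, and $\alpha$ can be taken arbitrarily small.
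\end{proof}

\end{document}
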